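\documentclass{amsproc}
\usepackage{amssymb,amsmath,mathrsfs,upgreek}
\allowdisplaybreaks

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\RN}{\mathrm{N}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\lle}{\preccurlyeq}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\def\sumx{\sideset{}{^\star}\sum}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

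\begin{document}

\title[Exact Order of the Twisted Spectral Large Sieve]{On the Exact Order of the Twisted Spectral Large Sieve for $\PGL_2(\BZ[i])\backslash\PGL_2(\BC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants and for sums of every length, the norm of the twisted spectral large sieve for $\PGL_2(\BZ[i])$ on the spectral rectangles $|\kappa|\leqslant K$, $|p|\leqslant P$ with $P\geqslant K^{1/3}$. For the spherical family we determine it up to $N^{\eps}$. In the range left open, the expected bound is shown to be equivalent to a lattice point problem in the plane. We also prove Qi's conjecture on the sixth and eighth moments, and on the $\GL_3\times\GL_2$ and $\GL_4\times \GL_2$ second moments, of $L$-functions with special twists.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

Consider the Hecke--Maass cusp forms $u_j$ for $\SL_2(\BZ)$, with spectral parameters $t_j$ and Hecke eigenvalues $\lambda_j(n)$. A twisted spectral large sieve inequality is a bound of the shape
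\[
\sum_{t_j\leqslant T}\frac1{L(1,\mathrm{Sym}^2u_j)}\bigg|\sum_{n\leqslant N}a_n\lambda_j(n)n^{it_j}\bigg|^2\ll \varDelta\cdot(TN)^{\eps}\sum_{n\leqslant N}|a_n|^2 .
\]
Deshouillers and Iwaniec \cite{DI} obtained $\varDelta=T^2+N^2$, and Luo \cite{Luo} obtained $\varDelta=T^2+T^{3/2}N^{1/2}+N^{5/4}$. Recently Qi and Qiao \cite{QQ} lowered the term $N^{5/4}$ to $N$. The main applications are to $L$-functions at the points $1/2+it_j$. The mean-Lindel\"of bound for the second moment of $L(1/2+it_j,\phi\times u_j)$ is due to Young \cite{Young} for $\phi$ on $\GL_3$ and to Chandee and Li \cite{CL} for $\phi$ on $\GL_4$. See Qi \cite{Qi-GL3} and L.~Li \cite{LLi} for short intervals and simpler proofs.

The problem over the Gaussian field was taken up by Qi \cite{Qi}. Here the spectrum is two-dimensional, and one averages over a rectangle with sides $K$ and $P$. Put $R=K+P$. For the large sieve norm defined in \eqref{1eq: Delta} below, Theorems 1 and 2$'$ of \cite{Qi} give
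\begin{align}
\label{1eq: Qi 1}\varDelta(K,P,N)&\ll \big(R^2KP+R^2N^2\big)N^{\eps},\\
\label{1eq: Qi 2}\varDelta(K,P,N)&\ll \big(R^2KP+R^3N+RN^2+N^{5/2}\big)N^{\eps}.
\end{align}
The second bound is proved for squares and carried over to rectangles by inclusion. Qi also conjectured the analogues of the theorems of Young and of Chandee and Li.

Our aim is to find the true size of $\varDelta(K,P,N)$ and to prove this conjecture. For squares the answer is the analogue of the bound of Qi and Qiao, with no $\eps$ and with a matching lower bound. For rectangles there is an additional term, which is not symmetric in $K$ and $P$.

\subsection{Notation}

We mostly follow \cite{Qi}. Let $\CO=\BZ[i]$, with Euler function $\varphi$ and M\"obius function $\mu$. A sum over $(n)$ runs over non-zero ideals, and a sum over $n$ over non-zero elements. A star restricts a sum to reduced residues or to primitive characters. Write $e[z]=\exp(2\pi i\,\Re\, z)$, let $\nd z$ be the Lebesgue measure on $\BC$, and put $\widehat f(y)=\int f(x)e[-xy]\nd x$. Set $\chi_{i\kappa,p}(z)=|z|^{i\kappa}(z/|z|)^p$ and $\chi_p=\chi_{0,p}$.

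Let $\Pi_c$ be the set of Hecke invariant irreducible constituents of the cuspidal part of $L^2(\PGL_2(\CO)\backslash\PGL_2(\BC))$. Each $\uppi\in\Pi_c$ has real Hecke eigenvalues $\lambda_\uppi(n)$. It is the principal series induced from a character $\chi_\uppi=\chi_{i\kappa_\uppi,p_\uppi}$, where $(\kappa_\uppi,p_\uppi)\in\BR\times\BZ$ is determined up to a sign, which we fix arbitrarily. Put
\[
\omega_\uppi=\frac1{L(1,\mathrm{Sym}^2\uppi)},\qquad \varLambda_\uppi(n)=\lambda_\uppi(n)\chi_\uppi(n),\qquad y_\uppi=-\frac{\kappa_\uppi-ip_\uppi}{\pi},
\]
\[
\Pi_c^\natural(K,P)=\big\{\uppi\in\Pi_c:\ 4\mid p_\uppi,\ |\kappa_\uppi|\leqslant K,\ |p_\uppi|\leqslant P\big\}.
\]
For $4\mid p_\uppi$, the number $\varLambda_\uppi(n)$ depends only on $(n)$. Unless otherwise stated, $K,P,N\geqslant1$ are real and
\[
R=K+P,\qquad M=\min\{K,P\}.
\]
We write $R_0$ for a sufficiently large absolute constant.

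\subsection{Main Results}

Define $\varDelta(K,P,N)$ as the least number such that
\begin{equation}\label{1eq: Delta}
\sum_{\uppi\in\Pi_c^\natural(K,P)}\omega_\uppi\bigg|\sum_{(n):\,|n|\leqslant N}a_{(n)}\varLambda_\uppi(n)\bigg|^2\leqslant\varDelta(K,P,N)\sum_{(n):\,|n|\leqslant N}|a_{(n)}|^2
\end{equation}
for all complex $a_{(n)}$. Put
\[
B(K,P,N)=R^2KP+RKPN+R\min\big\{\sqrt R,P\big\}N^{3/2}+N^2 .
\]

\begin{thm}\label{thm: main}
With absolute implied constants, we have
\begin{equation}\label{1eq: upper}
\varDelta(K,P,N)\ll B(K,P,N)+K^{5/3}N^{4/3},
\end{equation}
and, for $R\geqslant R_0$,
\begin{equation}\label{1eq: lower}
\varDelta(K,P,N)\gg B(K,P,N).
\end{equation}
Hence, for $R\geqslant R_0$, we have $\varDelta(K,P,N)\asymp B(K,P,N)$ whenever $P\geqslant K^{1/3}$ or $N\geqslant\min\{K^{5/2},K^4/P^6\}$. In particular, for $T\geqslant R_0$ and all $N\geqslant 1$,
\[
\varDelta(T,T,N)\asymp T^4+T^3N+N^2 .
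\]
\end{thm}

\begin{thm}\label{thm: thin}
For $P\leqslant K$ we have
\[
\varDelta(K,P,N)\ll_\eps\big(K^3P+K^2PN+PN^2\big)N^{\eps}.
\]
This agrees with \eqref{1eq: lower} up to $N^\eps$ if $N\leqslant K^2$ or if $P$ is bounded.
\end{thm}

For example, the spherical family $\Pi_c^\natural(T,1)$ has norm $T^3+T^2N+N^2$ up to a factor $N^{\eps}$, which cannot be dropped (Remark \ref{rem: eps}). The family $\Pi_c^\natural(1,T)$ has the same size, but its norm has the larger order $T^3+T^2N+T^{3/2}N^{3/2}+N^2$. At $N=T^2$ these are $T^4$ and $T^{9/2}$, whereas \eqref{1eq: Qi 1} and \eqref{1eq: Qi 2} give $T^{5+\eps}$ in both cases.

The two theorems determine the exponent of $\varDelta(K,P,N)$ except when
\begin{equation}\label{1eq: window}
K^{\eps}<P<K^{1/3},\qquad K^2<N<\min\{K^{5/2},K^4/P^6\}.
\end{equation}
There our upper and lower bounds differ by at most $K^{1/7+\eps}$. We do not close this gap, but we can identify the obstruction. Define the annular sector and the counting function
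\[
\varOmega(K,P)=\big\{e^{s+it}:|s|\leqslant 1/K,\ |t|\leqslant 1/P\big\},\quad
\nu(Q;K,P)=\max_{0<|\zeta|\leqslant Q}\#\big(\CO\cap\zeta\,\varOmega(K,P)\big).
\]

\begin{thm}\label{thm: equiv}
The following two statements are equivalent.
\begin{itemize}
\item[(i)] $\varDelta(K,P,N)\ll_\eps B(K,P,N)N^{\eps}$ for all $K,P,N\geqslant1$ and $\eps>0$.
\item[(ii)] $\nu(Q;K,P)\ll_\eps\big(1+Q/\sqrt K+Q^2/(KP)\big)(KQ)^{\eps}$ for all $Q\geqslant1$, $K\geqslant P\geqslant1$ and $\eps>0$.
\end{itemize}
\end{thm}

Statement (ii) concerns the arguments of Gaussian integers whose norms lie in a very short interval. As far as we know it is open.

\subsection{Bounds for the Moments of $L$-functions}

\begin{thm}\label{thm: moments}
Let $r\in\{2,3,4\}$ and suppose that $\min\{K,P\}\geqslant\max\{K,P\}^{r/2-1}$. Then
\[
\sum_{\uppi\in\Pi_c^\natural(K,P)}|L(1/2,\uppi\times\chi_\uppi)|^{2r}\ll_\eps KPR^{2+\eps}.
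\]
If moreover $r\in\{3,4\}$ and $\phi$ is a unitary cuspidal representation of $\GL_r$ over $\BQ(i)$, unramified at all finite places, then
\[
\sum_{\uppi\in\Pi_c^\natural(K,P)}|L(1/2,\phi\times\uppi\times\chi_\uppi)|^{2}\ll_{\phi,\eps} KPR^{2+\eps}.
\]
\end{thm}

The case $K=P=T$ is the full Conjecture of \cite[\S1.4]{Qi}. The bounds proved there for the sixth and eighth moments are $T^{9/2+\eps}$ and $T^{5+\eps}$, and both now become $T^{4+\eps}$.

\subsection{Setup}

Sums over $\uppi$ run over $\Pi_c^\natural(K,P)$ if no range is shown. By duality, $\varDelta(K,P,N)$ is also the least constant in
\begin{equation}\label{1eq: dual}
\sum_{(n):\,|n|\leqslant N}\bigg|\sum_\uppi b_\uppi\varLambda_\uppi(n)\bigg|^2\leqslant\varDelta(K,P,N)\|\boldsymbol b\|^2,\qquad \|\boldsymbol b\|^2=\sum_\uppi\frac{|b_\uppi|^2}{\omega_\uppi}.
\end{equation}
For a function $F$ on the family we write
\[
\|F\|_\Pi^2=\frac1{R^2KP}\sum_\uppi\omega_\uppi|F(\uppi)|^2 .
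\]

\subsection{Strategy for the Proof of Theorems \ref{thm: main}--\ref{thm: equiv}}

The proofs in \cite{Luo,Qi,QQ} rest on a cancellation between the Eisenstein and Kloosterman terms of the Kuznetsov formula. We work instead with cusp forms alone. The left side of \eqref{1eq: dual} is bounded by the mean square of a single cusp form on a closed horosphere. We thicken the horosphere and count how often it covers a point of the quotient. The count is large only high in the cusp, where a Hardy inequality shows that cusp forms have little mass.

\begin{prop}\label{prop: upper}
For $N\geqslant R$ we have
\[
\varDelta(K,P,N)\ll RKPN+N^2\sup\bigg(\frac{K'P'}{Q^2}\,\nu(Q;K',P')\min\Big\{1,\frac{R^2H}{N}\Big\}\bigg).
\]
The supremum is over $1\leqslant Q\leqslant14N$ and $Y\geqslant1$, where
\[
K'=\min\{K,Y\},\qquad P'=\min\{P,Y\},\qquad H=Q^2/\max\{K',P'\}.
\]
\end{prop}

In the other direction, we construct a cusp form that is large above all fractions whose denominators lie in a given sector.

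\begin{prop}\label{prop: lower}
For $R\geqslant R_0$, $\zeta\in\BC^\times$ and $N\geqslant\max\{1,3R|\zeta|^2\}$, we have
\[
\varDelta(K,P,N)\gg R^2KP\bigg(1+\sum_{j\in\CO\cap\zeta\varOmega(K,P)}\varphi(j)\bigg).
\]
\end{prop}

Thickening a period and estimating it by Sobolev norms is a familiar device; see Bernstein--Reznikov \cite{BR} and Venkatesh \cite{Ven}. Our test vectors are in the spirit of the analytic newvectors of Jana and Nelson \cite{JN}. The construction behind Proposition \ref{prop: lower} is a relative of the correlation between Hecke eigenvalues and Kloosterman sums found by Iwaniec and Li \cite{IL} for $\Gamma_1(q)$.

\subsection{Refined Large Sieve}

Theorem \ref{thm: moments} will be deduced from the next inequality. A counterpart over $\BQ$ was obtained from the Kuznetsov formula by Qi \cite{Qi-GL3} (see \cite[Theorem 2.1]{LLi}).

\begin{thm}\label{thm: refined}
Let $a_n$ be supported on $n\in\CO$ with $0<|n|\leqslant N$, and put $\widehat a(x)=\sum_na_ne[-nx]$. For an absolute constant $c_1$, we have
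\begin{multline}\label{1eq: refined}
\Big\|\sum_na_n\varLambda_\uppi(n)\Big\|_\Pi^2\ll\sum_n|a_n|^2\\
+\sum_{0<|q|\leqslant c_1N/R}\ \sumx_{\alpha\,(\mathrm{mod}\,q)}\int_{|q\theta|\leqslant c_1/M}\min\Big\{\frac N{R|q|},\frac1{M|q\theta|}\Big\}^2\,\Big|\widehat a\Big(\frac\alpha q+\theta\Big)\Big|^2\nd\theta .
\end{multline}
\end{thm}

\section{Cusp Forms for $\PGL_2(\BZ[i])$}

\subsection{Fourier Expansion}

Let $G=\SL_2(\BC)$ and $\varGamma=\SL_2(\CO)$. We regard cusp forms as functions on $\varGamma\backslash G$. Put
\[
\mathrm n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\mathrm a(y)=\begin{pmatrix}\sqrt y&0\\0&1/\sqrt y\end{pmatrix},\qquad
\varpi=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The choice of square root does not matter, as $-1$ acts trivially.

The smooth vectors of $\uppi$ may be realized as the smooth functions $F$ of a non-zero row vector $v\in\BC^2$ such that $F(uv)=\chi_\uppi(u)^2|u|^{-2}F(v)$ for $u\in\BC^\times$. In terms of $f(x)=F(1,x)$, the action is
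\begin{equation}\label{2eq: action}
(gf)(x)=\frac{\chi_\uppi(a+cx)^2}{|a+cx|^2}f\Big(\frac{b+dx}{a+cx}\Big),\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix},
\end{equation}
and every Schwartz function $f$ is a smooth vector. Let $W_{\uppi,f}(g)=\int(gf)(x)e[-x]\nd x$ be the Jacquet integral. We shall evaluate it only where it converges absolutely. By \eqref{2eq: action},
\begin{equation}\label{2eq: Kirillov}
W_{\uppi,f}(\mathrm n(x)\mathrm a(y))=e[x]\,\chi_\uppi(y)|y|\widehat f(y).
\end{equation}
By the uniqueness of Whittaker models, the cusp form in $\uppi$ attached to $f$ may be normalized as
\begin{equation}\label{2eq: Fourier}
\varPhi_{\uppi,f}(g)=\sum_{n}\frac{\lambda_\uppi(n)}{|n|}W_{\uppi,f}(\mathrm a(n)g).
\end{equation}
The Rankin--Selberg formula for its norm in $L^2(\varGamma\backslash G)$ (see \cite[Lemma 2.2.3]{MV}) reads
\begin{equation}\label{2eq: norm}
\|\varPhi_{\uppi,f}\|^2=c_0L(1,\mathrm{Sym}^2\uppi)\int|W_{\uppi,f}(\mathrm a(y))|^2\frac{\nd y}{|y|^2}=\frac{c_0}{\omega_\uppi}\|f\|_2^2 ,
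\end{equation}
where $c_0>0$ is absolute.

Given a Schwartz function $f$, coefficients $\boldsymbol b$, and $N\in\BC^\times$, set
\begin{equation}\label{2eq: Phi}
\varPhi=\sum_\uppi b_\uppi\chi_\uppi(N)\varPhi_{\uppi,f}.
\end{equation}
Then \eqref{2eq: Kirillov} and \eqref{2eq: Fourier} give
\begin{equation}\label{2eq: horosphere}
\varPhi(\mathrm n(x)\mathrm a(1/N))=\frac1{|N|}\sum_n\bigg(\sum_\uppi b_\uppi\varLambda_\uppi(n)\bigg)\widehat f\Big(\frac nN\Big)e[nx].
\end{equation}

\subsection{Sobolev Norms}

With $E_{kl}$ the matrix units, we use the following basis of the real Lie algebra of $G$:
\begin{gather*}
X_1=(E_{22}-E_{11})/K,\qquad X_2=i(E_{22}-E_{11})/P,\\
X_3=E_{21}/R,\qquad X_4=iE_{21}/R,\qquad X_5=E_{12},\qquad X_6=iE_{12}.
\end{gather*}

\begin{lem}\label{lem: Sobolev}
Let $\varPhi$ be as in \eqref{2eq: Phi}. For any monomial $\mathrm D$ of degree at most $5$ in $X_1,\dots,X_6$, we have $\|\mathrm D\varPhi\|\ll_f\|\boldsymbol b\|$.
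\end{lem}

\begin{proof}
Differentiate \eqref{2eq: action}. The factor $\chi_\uppi(a+cx)^2$ contributes $-2i\kappa_\uppi/K$ to $X_1$ and $-2ip_\uppi/P$ to $X_2$. To $X_3$ and $X_4$ it contributes linear forms in $x,\bar x$ with coefficients $O((|\kappa_\uppi|+|p_\uppi|)/R)$. Thus each $X_k$ acts on $f$ as a first order differential operator, whose coefficients are polynomials in $x,\bar x$ of degree at most $2$ with absolutely bounded coefficients. Hence $\|\mathrm Df\|_2\ll_f1$ uniformly in $\uppi$. The lemma follows from \eqref{2eq: norm} and the orthogonality of distinct $\uppi$.
\end{proof}

\subsection{Size of the Family}

The next lemma is our only use of the Kuznetsov formula. It is needed just for the lower bounds.

\begin{lem}\label{lem: Weyl}
There is an absolute $c_2>0$ such that, for $R\geqslant R_0$, the sum of $\omega_\uppi$ over the $\uppi\in\Pi_c^\natural(K,P)$ with $|y_\uppi|\geqslant c_2R$ is $\gg R^2KP$.
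\end{lem}

\begin{proof}
Let $0<\eta<1$ and, for the moment, allow any $K,P\geqslant\eta$. Put $h_{K,P}(\kappa,p)=\exp(-(\kappa/K)^2-(p/P)^2)$. Apply the formula of Bruggeman and Motohashi \cite{BM}, as stated in \cite[Lemma 6]{Qi}, with $m=n=1$ and the test function
\[
h_{K,P}(\kappa,p)\cdot\frac14\sum_{l=0}^3\cos(\pi lp/2),
\]
whose second factor detects $4\mid p$.

The Eisenstein term is $O_\eta(KPR^{1/2})$, by the classical lower bound for Hecke $L$-functions on $\Re\,s=1$. The identity in \cite[Lemma 8]{Qi} holds for all $K,P>0$. Taken with $u=e^{i\pi l/4}$, it bounds the Bessel transform at $z$ by
\[
O\bigg(|z|^2\int_\BR Ke^{-K^2t^2}\cosh(2t)\nd t\bigg)=O_\eta(|z|^2).
\]
By Weil's bound, the Kloosterman term is therefore $\ll_\eta\sum_c|c|^{-3+\eps}\ll1$. We obtain
\begin{equation}\label{2eq: Weyl}
\sum_{\uppi\in\Pi_c,\ 4\mid p_\uppi}\omega_\uppi h_{K,P}(\kappa_\uppi,p_\uppi)=\frac1{16\pi^3}\sum_{4\mid p}\int_\BR h_{K,P}(\kappa,p)(\kappa^2+p^2)\nd\kappa+O_\eta(KPR^{1/2}).
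\end{equation}

Now let $K,P\geqslant1$. The main term is $O(R^2KP)$, and the main term for $h_{\eta K,\eta P}$ is $\gg\eta^4R^2KP$ once $\eta R\geqslant2$. The indicator function of the rectangle is at least $h_{\eta K,\eta P}-\exp(1-\eta^{-2})h_{K,P}$. For a small fixed $\eta$ and large $R$, it follows that $\sum_\uppi\omega_\uppi\gg R^2KP$.

Finally, apply \eqref{2eq: Weyl} with $\min\{K,\pi c_2R\}$ and $\min\{P,\pi c_2R\}$ in place of $K$ and $P$. This shows that the $\uppi$ with $|y_\uppi|<c_2R$ contribute $O(c_2^2R^2KP)$, which is acceptable for small $c_2$.
\end{proof}

\section{Analysis for the Jacquet Integral}

\begin{lem}\label{lem: stationary}
Let $f$ be a Schwartz function with $f(0)=0$. Suppose that $|y_\uppi|\geqslant1$, and put $\epsilon_\uppi=\chi_\uppi(y_\uppi)^2e[y_\uppi]$. For $y=ty_\uppi$ with $t\in\BC$, $|t|\geqslant1/2$, and for any $A\geqslant1$, we have
\[
W_{\uppi,f}(\mathrm a(y)\varpi)=\epsilon_\uppi\overline{\chi}_\uppi(y)|t|f(t)+O_{f,A}\big(|y_\uppi|^{-1}|t|^{-A}\big).
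\]
\end{lem}

\begin{proof}
The function $(\varpi f)(x)=\chi_\uppi(x)^2|x|^{-2}f(-1/x)$ is integrable, because $f(0)=0$. Insert it into \eqref{2eq: Kirillov} and substitute $x=-s/t$. Since $\chi_\uppi(s)^2=e[-y_\uppi\log s]$, we get
\[
W_{\uppi,f}(\mathrm a(y)\varpi)=\overline\chi_\uppi(y)\chi_\uppi(y_\uppi)^2|y|\int_\BC f(t/s)\,e[y_\uppi(s-\log s)]\frac{\nd s}{|s|^2}.
\]
The only stationary point is $s=1$, where $s-\log s=1+(s-1)^2/2+\cdots$. By stationary phase \cite[Theorem 7.7.5]{Hor}, a smooth cut-off to a fixed neighbourhood of this point contributes
\[
e[y_\uppi]f(t)|y_\uppi|^{-1}+O\big(|y_\uppi|^{-2}|t|^{-A-1}\big)
\]
to the integral, uniformly in $\arg y_\uppi$.

Split the rest smoothly into pieces with $|s|\asymp2^k$, $k\in\BZ$, and use the variable $\log s$. The phase has gradient $\gg|y_\uppi|(1+2^k)$ and higher derivatives $O(|y_\uppi|2^k)$. The amplitude and its derivatives are $O((1+2^{-k}|t|)^{-A-2})$. By repeated partial integration, the $k$-th piece is
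\[
\ll|y_\uppi|^{-2}\big((1+2^k)(1+2^{-k}|t|)\big)^{-A-2}\ll|y_\uppi|^{-2}|t|^{-A-1}2^{-|k|}.
\]
Summing over $k$ completes the proof.
\end{proof}

\section{Lattice Points in Sectors and Tubes}\label{sec: lattice}

\subsection{Bounds for Sectors}

\begin{lem}\label{lem: sector}
For $Q,K,P\geqslant1$, the number $\nu=\nu(Q;K,P)$ satisfies
\begin{gather}
\label{4eq: trivial} Q^2/(KP)\ll\nu\ll(1+Q/K)(1+Q/P),\\
\label{4eq: curve} \nu\ll1+Q/\sqrt K+Q^2/(KP)+Q^{2/3}/P,\\
\label{4eq: divisor} \nu\ll_\eps(1+Q^2/K)Q^{\eps}.
\end{gather}
\end{lem}

\begin{proof}
The annulus $Q/2\leqslant|j|\leqslant Q$ is covered by $O(KP)$ of the sectors in question, which gives the lower bound in \eqref{4eq: trivial}. The upper bound holds because lattice points are $1$-separated. For \eqref{4eq: divisor}, note that $|j|^2$ takes $O(1+Q^2/K)$ values in a sector, each of them $O(Q^\eps)$ times.

For \eqref{4eq: curve} we use the theorem of Branton and Sargos \cite{BS} (see also \cite{HS}). If $|F''|\asymp\lambda$ on an interval of length $L\geqslant 1$ and $0<\delta<1/4$, then $F(x)$ is within $\delta$ of an integer for
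\[
O\big(1+(\delta/\lambda)^{1/2}+L\delta+L\lambda^{1/3}\big)
\]
integers $x$ in the interval. As the right side of \eqref{4eq: curve} increases with $Q$, we may assume that $|\zeta|=Q$ and that $Q$ is large. If $Q/K\gg1$, then \eqref{4eq: trivial} suffices. Otherwise cut the sector along the octants. After a symmetry of $\BZ^2$, the theorem applies to each piece with $F(x)=\sqrt{Q^2-x^2}$, $\lambda=1/Q$, $\delta\asymp Q/K$ and $L\ll1+Q/P$.
\end{proof}

\subsection{Bounds for Tubes}

For $g\in G$ consider the lattice $\CO^2g\subset\BC^2$. Its primitive vectors are the $(c,d)g$ with $c,d$ coprime. Let $\CM(g)$ be the number of primitive vectors in the tube
\[
\CB=\big\{\sqrt N(uz,u):\ u\in\varOmega(K,P),\ |\Re\,z|,|\Im\,z|\leqslant1/R\big\}.
\]
We measure the height of $g$ in the cusp by
\[
\hgt(g)=\max\Big\{1,\ \max_{v\ \mathrm{primitive}}\frac1{\varrho(v)}\Big\},\qquad \varrho(v)=|v_2|^2+R|v_1v_2|+R|v_1|^2 .
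\]
Both $\CM$ and $\hgt$ are functions on $\varGamma\backslash G$.

\begin{lem}\label{lem: tube}
Let $C=N/R\geqslant1$, and let $\varSigma$ be the supremum in Proposition \ref{prop: upper}. Then
\[
\CM(g)\ll\Big(C+\frac{C^2}{KP}\varSigma\Big)\hgt(g).
\]
\end{lem}

\begin{proof}
Use the coordinates $\xi=Rv_1/\sqrt N$ and $\eta=v_2/\sqrt N$. On $\CB$ we have $|\xi|\leqslant4$ and $\eta\in\varOmega(K,P)$. The lattice has covolume $1$ in the original coordinates. By Minkowski's theorem, it has a primitive vector $w$ whose new coordinates satisfy $|\xi_0|\leqslant2$ and $|\eta_0|\leqslant1/C$. Put
\begin{gather*}
\rho=\max\{|\xi_0|,|\eta_0|\},\qquad\sigma=|\eta_0|/\rho,\qquad Q=7C\rho,\\
K'=\min\{K,1/\sigma\},\qquad P'=\min\{P,1/\sigma\}.
\end{gather*}
We sort the lattice vectors $v\in\CB$ according to the Gaussian integer
\[
j=\det(w,v)=C(\xi_0\eta-\eta_0\xi),\qquad |j|<Q .
\]
If $Q\leqslant1$, then $j=0$. A primitive $v$ is then a unit multiple of $w$, so $\CM(g)\leqslant4$. Assume from now on that $Q>1$.

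Step 1: There are $O(\nu(Q;K',P'))$ values of $j$. Indeed, if $\sigma\leqslant1/100$, then $\rho=|\xi_0|$ and $|j/(C\xi_0)-\eta|\leqslant4\sigma$. Thus $\log(j/(C\xi_0))$ has real part $O(1/K')$ and imaginary part $O(1/P')$. The values of $j$ are therefore covered by $O(1)$ sectors $\zeta\varOmega(K',P')$, each centred at one of them. If $\sigma>1/100$, then $K',P'\leqslant100$, and the claim follows from the lower bound in \eqref{4eq: trivial}.

Step 2: Two vectors with the same $j$ differ by $lw$, with $l\in\CO$ and $|l|\leqslant8/\rho$. For $\sigma>0$, the $\eta$-coordinates of the vectors with a given $j$ are thus $\rho\sigma$-separated, and lie in the intersection of $\varOmega(K,P)$ with a disc of radius $8\sigma$. Their logarithms lie in a rectangle with sides $\ll\min\{\sigma,1/K\}=\sigma K'/K$ and $\ll\sigma P'/P$. Together with Step 1, this gives
\begin{equation}\label{4eq: M}
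\CM(g)\ll\nu(Q;K',P')\Big(1+\frac{K'}{K\rho}\Big)\Big(1+\frac{P'}{P\rho}\Big).
\end{equation}
For $\sigma=0$ the same bound follows from $|l|\leqslant8/\rho$.

Step 3: Suppose that $R\rho\sigma\geqslant1$. By \eqref{4eq: trivial} and \eqref{4eq: M},
\[
\CM(g)\ll\Big(1+\frac Q{K'}\Big)\Big(1+\frac{K'}{K\rho}\Big)\cdot\Big(1+\frac Q{P'}\Big)\Big(1+\frac{P'}{P\rho}\Big).
\]
This bound is symmetric, so assume $K\geqslant P$. Since $1/R\leqslant\rho\sigma\leqslant1/C$, we have $K'/(K\rho)\leqslant1/(K\rho\sigma)\leqslant2$ and $Q/K'\leqslant Q/K+Q\sigma\ll1$. The product of the last two factors is $\ll1+Q+1/\rho+C\ll C$. Hence $\CM(g)\ll C$.

Step 4: Suppose that $R\rho\sigma<1$. Then $K'/(K\rho)$ and $P'/(P\rho)$ are at least $1/2$, and \eqref{4eq: M} becomes
\[
\CM(g)\ll\frac{C^2}{KP}\cdot\frac{K'P'}{Q^2}\,\nu(Q;K',P').
\]
With $H=Q^2/\max\{K',P'\}$, we also have
\[
\varrho(w)=N|\eta_0|^2+N|\xi_0\eta_0|+C|\xi_0|^2\leqslant N\rho^2\Big(2\sigma+\frac1R\Big)\ll\frac{N\rho^2}{\max\{K',P'\}}\ll\frac{R^2H}N .
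\]
Thus $\hgt(g)\min\{1,R^2H/N\}\gg1$, and the lemma follows.
\end{proof}

\section{Application of Unfolding}

Let $U=\mathrm n(\CO)$. The map $\gamma\mapsto(0,1)\gamma g$ identifies $U\backslash\varGamma$ with the set of primitive vectors of $\CO^2g$. The space $U\backslash G$ is fibred over the bottom row $v=(0,1)g$, with fibres $\mathrm n(\BC/\CO)g$, and its Haar measure is $\nd x\,\nd v$.

\subsection{Thickening the Horosphere}

For $x\in\BC/\CO$ and $\boldsymbol s\in[-1,1]^4$ put
\[
g(x,\boldsymbol s)=\mathrm n(x)\mathrm a(1/N)e^{s_1X_1}e^{s_2X_2}e^{s_3X_3}e^{s_4X_4}=\mathrm n(x)\mathrm a(1/N)\begin{pmatrix}1/u&0\\uz&u\end{pmatrix},
\]
where $u=e^{s_1/K+is_2/P}$ and $z=(s_3+is_4)/R$. This is a bijection onto the set of $g\in U\backslash G$ with bottom row in $\CB$. In these coordinates
\[
\nd g=N^2|u|^2\nd x\,\nd u\,\nd z\asymp \frac{N^2}{R^2KP}\,\nd x\,\nd\boldsymbol s.
\]

Apply the inequality $|F(0)|^2\ll\int_{-1}^1(|F|^2+|F'|^2)$ successively along $X_1,\dots,X_4$, integrate over $x$, and fold the integral onto $\varGamma\backslash G$. For any measurable $\tau\geqslant0$ on $\BC/\CO$, we get
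\begin{equation}\label{5eq: unfold}
N^2\int_{\BC/\CO}|\varPhi(\mathrm n(x)\mathrm a(1/N))|^2\tau(x)\nd x\ll R^2KP\sum_{\mathrm D}\int_{\varGamma\backslash G}|\mathrm D\varPhi(g)|^2\CM_\tau(g)\nd g .
\end{equation}
Here $\mathrm D$ runs over the monomials of degree at most $4$. The weight $\CM_\tau(g)$ is the sum of $\tau(x)$ over the $\CM(g)$ cosets $\gamma\in U\backslash\varGamma$ for which $\gamma g$ has the form $g(x,\boldsymbol s)$.

\subsection{A Hardy Inequality}

\begin{lem}\label{lem: Hardy}
For a smooth cusp form $\varPsi$ we have
\[
\int_{\varGamma\backslash G}|\varPsi(g)|^2\hgt(g)\nd g\ll\|\varPsi\|^2+\sum_{k=1}^6\|X_k\varPsi\|^2 .
\]
\end{lem}

\begin{proof}
Since $\varrho(v)\geqslant|v|^2$, we have $\hgt(g)\leqslant1+\sum\varrho(v)^{-2}$, the sum being over the primitive $v$ with $|v|<1$. After unfolding, it remains to bound
\begin{equation}\label{5eq: Hardy}
\int_{U\backslash G,\ |v|<1}|\varPsi(g)|^2\varrho(v)^{-2}\nd g,\qquad v=(0,1)g.
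\end{equation}
On each fibre, $x\mapsto\varPsi(\mathrm n(x)g)$ has mean zero. Its mean square is therefore at most that of its gradient. Now
\[
g^{-1}E_{12}\,g=\begin{pmatrix}v_1v_2&v_2^2\\-v_1^2&-v_1v_2\end{pmatrix}.
\]
This matrix and its multiple by $i$ are real linear combinations of $X_1,\dots,X_6$ with coefficients $O(\varrho(v))$. So the gradient is $\ll\varrho(v)\sum_k|X_k\varPsi|$, and \eqref{5eq: Hardy} is
\[
\ll\sum_k\int_{U\backslash G,\ |v|<1}|X_k\varPsi(g)|^2\nd g\leqslant4\sum_k\|X_k\varPsi\|^2 .
\]
For the last step, note that two lattice vectors of length less than $1$ have determinant $0$. Hence at most four such vectors are primitive.
\end{proof}

\section{Proof of Proposition \ref{prop: upper} and Theorem \ref{thm: refined}}

Fix a Schwartz function $f$ with $\widehat f=1$ on the unit disc, and define $\varPhi$ by \eqref{2eq: Phi}.

By \eqref{2eq: horosphere} and Parseval, the left side of \eqref{1eq: dual} is at most the left side of \eqref{5eq: unfold} with $\tau=1$. In this case $\CM_\tau=\CM$. Lemmas \ref{lem: tube}, \ref{lem: Hardy} and \ref{lem: Sobolev} bound the right side of \eqref{5eq: unfold} by a constant times
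\[
R^2KP\Big(C+\frac{C^2}{KP}\varSigma\Big)\|\boldsymbol b\|^2=\big(RKPN+N^2\varSigma\big)\|\boldsymbol b\|^2 .
\]
This proves Proposition \ref{prop: upper}.

For Theorem \ref{thm: refined}, let $g=g(x,\boldsymbol s)$ and suppose that $(c,d+1)g=\sqrt N(u'z',u')\in\CB$. Multiplying out gives $c=Nuu'(z'-z)$ and $cx+d=u'/u-1$. Hence, for a suitable absolute $c_1$,
\[
\CM(g(x,\boldsymbol s))\leqslant\CM^*(x)=\#\big\{(c,d)\in\CO^2:\ |c|\leqslant c_1N/R,\ |cx+d|\leqslant c_1/M\big\}.
\]
Note that $\CM^*\geqslant1$. For $\tau=1/\CM^*$, each of the $\CM(g)$ terms of $\CM_\tau(g)$ is at most $1/\CM(g)$, so $\CM_\tau\leqslant1$. By \eqref{2eq: horosphere}, Cauchy--Schwarz, \eqref{5eq: unfold} and Lemma \ref{lem: Sobolev},
\begin{align*}
\bigg|\sum_\uppi b_\uppi\sum_na_n\varLambda_\uppi(n)\bigg|^2&=N^2\bigg|\int_{\BC/\CO}\widehat a(x)\varPhi(\mathrm n(x)\mathrm a(1/N))\nd x\bigg|^2\\
&\ll R^2KP\|\boldsymbol b\|^2\int_{\BC/\CO}|\widehat a(x)|^2\CM^*(x)\nd x .
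\end{align*}
By duality, the left side of \eqref{1eq: refined} is $\ll\int|\widehat a|^2\CM^*$. The $O(1)$ pairs with $c=0$ give the first term of \eqref{1eq: refined}. For the other pairs, write $(c,d)=k(q,-\alpha)$ with $q,\alpha$ coprime, and put $x=\alpha/q+\theta$. Counting the possible $k\neq0$ gives the second term.

\section{Proof of Proposition \ref{prop: lower}}

The sequence supported on the ideal $(1)$ shows that $\varDelta(K,P,N)\gg R^2KP$, by Lemma \ref{lem: Weyl}. It remains to obtain the sum over $j$, which we may assume to be non-empty.

Let $\eta>0$ be a small absolute constant. The annulus $c_2R\leqslant|y|\leqslant R/\pi$ is covered by $O_\eta(1)$ discs of relative radius $\eta/4$. By Lemma \ref{lem: Weyl}, there are a subfamily $\CF$ and a point $y_0$ of the annulus such that
\[
\omega(\CF)=\sum_{\uppi\in\CF}\omega_\uppi\gg_\eta R^2KP,\qquad |y_0/y_\uppi-1|\leqslant\eta\quad(\uppi\in\CF).
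\]
Likewise, $\zeta\varOmega(K,P)$ is covered by $O_\eta(1)$ sectors $\zeta'\varOmega(K/\eta,P/\eta)$ with $\zeta'\in\zeta\varOmega(K,P)$. So it suffices to treat the set $J$ of Gaussian integers in one such sector. Put $N'=y_0\zeta'^2$. Then $1\ll|\zeta'|^2\ll|N'|\leqslant N$.

Choose a Schwartz function $f_0$ with $f_0(0)=1$ and with $\widehat f_0$ supported in $|y|\leqslant1/4$, and set
\[
f(1+x_1+ix_2)=\frac{\sin\pi x_1}{\pi x_1}\cdot\frac{\sin\pi x_2}{\pi x_2}\cdot f_0(x_1+ix_2).
\]
Then $\widehat f$ is supported in the unit disc, $f(1)=1$, and $f$ vanishes on $\CO\smallsetminus\{1\}$.

Let $j\in J$, let $\alpha$ be coprime to $j$, and choose $\gamma=\big(\begin{smallmatrix}\alpha&*\\j&\delta\end{smallmatrix}\big)\in\varGamma$. With $y=N'/j^2$ we have
\[
\mathrm n(\alpha/j)\mathrm a(1/N')=\pm\gamma\,\mathrm n(-\delta/j)\mathrm a(y)\varpi .
\]
For $\uppi\in\CF$, our choices ensure that $t=y/y_\uppi=1+O(\eta)$ and $\chi_\uppi(y)=\chi_\uppi(y_0)+O(\eta)$. By automorphy, \eqref{2eq: Fourier} and Lemma \ref{lem: stationary},
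\[
\varPhi_{\uppi,f}(\mathrm n(\alpha/j)\mathrm a(1/N'))=\epsilon_\uppi\sum_m\lambda_\uppi(m)\overline\chi_\uppi(my)\,e[-m\delta/j]\,|t|f(mt)+O(1/R),
\]
where we used the trivial bound $\lambda_\uppi(m)\ll|m|^2$. By dominated convergence, $\sum_{m\neq1}|m|^2|f(mt)|\to0$ as $t\to1$. So for small $\eta$ and $R\geqslant R_0$, the right side is within $1/2$ of $\epsilon_\uppi\overline\chi_\uppi(y_0)e[-\delta/j]$.

Take $b_\uppi=\omega_\uppi\overline\epsilon_\uppi\chi_\uppi(y_0/N')$ on $\CF$ and $b_\uppi=0$ elsewhere, so that $\|\boldsymbol b\|^2=\omega(\CF)$. Define $\varPhi$ by \eqref{2eq: Phi}, with $N'$ in place of $N$. Then
\[
|\varPhi(\mathrm n(\alpha/j)\mathrm a(1/N'))|\geqslant\omega(\CF)/2
\]
for all these $j$ and $\alpha$. Huxley's large sieve \cite{Hux} states that
\[
\sum_{0<|j|\leqslant Q}\ \sumx_{\alpha\,(\mathrm{mod}\,j)}\bigg|\sum_{|n|\leqslant X}c_ne\Big[\frac{\alpha n}j\Big]\bigg|^2\ll(Q^4+X^2)\sum_{|n|\leqslant X}|c_n|^2 .
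\]
Applying it to \eqref{2eq: horosphere} and then using \eqref{1eq: dual}, we find
\[
\omega(\CF)^2\sum_{j\in J}\varphi(j)\ll\sum_{|n|\leqslant|N'|}\bigg|\sum_\uppi b_\uppi\varLambda_\uppi(n)\bigg|^2\ll\varDelta(K,P,N)\,\omega(\CF).
\]
This proves the proposition.

\section{Proof of Theorems \ref{thm: main}, \ref{thm: thin}, and \ref{thm: equiv}}

\subsection{The Upper Bounds}

Let $N\geqslant R$. In the notation of Proposition \ref{prop: upper}, put $\nu^*=K'P'\nu(Q;K',P')/Q^2$. By \eqref{4eq: trivial},
\[
\nu^*\ll(1+K'/Q)(1+P'/Q)\ll M/H+\sqrt{R/H}+1 .
\]
If $K\geqslant P$, then $H=Q^2/K'$, and \eqref{4eq: curve} and \eqref{4eq: divisor} give respectively
\[
\nu^*\ll P/H+P/\sqrt H+1+K^{1/3}H^{-2/3},\qquad \nu^*\ll(P/H+P)N^{\eps}.
\]
For $0\leqslant\vartheta\leqslant1$ we have $H^{-\vartheta}\min\{1,R^2H/N\}\leqslant(R^2/N)^{\vartheta}$. Proposition \ref{prop: upper} therefore yields
\begin{align}
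\label{8eq: a}\varDelta(K,P,N)&\ll RKPN+R^{3/2}N^{3/2}+N^2,\\
\label{8eq: b}\varDelta(K,P,N)&\ll K^2PN+KPN^{3/2}+N^2+K^{5/3}N^{4/3}&&(K\geqslant P),\\
\label{8eq: c}\varDelta(K,P,N)&\ll(K^2PN+PN^2)N^{\eps}&&(K\geqslant P).
\end{align}
Since $\varDelta$ increases with $N$ and $R\leqslant2KP$, the first of these also gives
\begin{equation}\label{8eq: short}
\varDelta(K,P,N)\ll R^2KP\qquad(N\leqslant R).
\end{equation}

Now \eqref{1eq: upper} follows from \eqref{8eq: b} if $P\leqslant\min\{K,\sqrt R\}$, and from \eqref{8eq: a} otherwise. Theorem \ref{thm: thin} follows from \eqref{8eq: c}.

We check that $K^{5/3}N^{4/3}\ll B(K,P,N)$ in the ranges stated in Theorem \ref{thm: main}. If $P\geqslant K^{1/3}$, then
\[
K^{5/3}N^{4/3}=(K^{7/3}N)^{1/3}(K^{4/3}N^{3/2})^{2/3}\leqslant B(K,P,N).
\]
If $P<K^{1/3}$, then the term is at most $N^2$ for $N\geqslant K^{5/2}$, and at most $KPN^{3/2}$ for $N\geqslant K^4/P^6$.

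\subsection{The Lower Bound}

Put $Q=\sqrt{N/(12R)}$, so that Proposition \ref{prop: lower} applies to all $|\zeta|\leqslant2Q$. If $Q<1$, then $B(K,P,N)\ll R^2KP$ and we are done. Let $Q\geqslant1$.

For each rational integer $l$ with $|l|\leqslant Q$, we claim that
\begin{equation}\label{8eq: phi}
\sum_{q\in\BZ\cap[Q/2,Q]}\varphi(q+il)\gg Q^3 .
\end{equation}
A prime ideal $\frp$ divides $q+il$ for $O(1+Q/\sqrt{\RN\frp})$ of these $q$, and only if $\RN\frp\leqslant2Q^2$. So $\sum_{\frp\mid q+il}1/\RN\frp$ is bounded on average over $q$. The claim follows from the AM--GM inequality.

We now use \eqref{8eq: phi} and the pigeonhole principle to choose $\zeta$ in four ways.
\begin{enumerate}
\item Some $q$ has $\varphi(q)\gg Q^2$. Taking $\zeta=q$ gives $\varDelta\gg RKPN$.
\item All the points $q+il$ are covered by $O(KP)$ sectors. In one of them $\sum\varphi(j)\gg Q^4/(KP)$, so $\varDelta\gg N^2$.
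\item The points with $l=0$ are covered by $O(K)$ sectors. In one of them $\sum\varphi(j)\gg Q^3/K$. For $P\geqslant K$ this gives $\varDelta\gg R^{3/2}N^{3/2}$.
\item Let $Y=\max\{P,\sqrt K\}$. For each $q$, the points $q+il$ with $|l|\leqslant Q/(2Y)$ lie in $q\,\varOmega(K,P)$. For some $q$ they have $\sum\varphi(j)\gg Q^3/Y$. For $K\geqslant P$ this gives $\varDelta\gg R\min\{\sqrt R,P\}N^{3/2}$.
\end{enumerate}
This proves \eqref{1eq: lower}, and with it Theorem \ref{thm: main}.

\begin{remark}\label{rem: eps}
Let $K$ be the product of the first $k$ primes congruent to $1$ modulo $4$, and take $P=1$, $\zeta=\sqrt K$, $N=3RK$. The sector contains at least $2^k$ Gaussian integers of norm $K$, each with $\varphi(j)\gg K/\log\log K$. Hence $\varDelta/B\gg2^k/\log\log K$, which is unbounded.
\end{remark}

\subsection{The Equivalence}

If (ii) of Theorem \ref{thm: equiv} holds, we use it in place of \eqref{4eq: curve}. This removes the last term of \eqref{8eq: b} at the cost of a factor $N^\eps$, and (i) follows.

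Conversely, assume (i), and let $K\geqslant P$ and $|\zeta|\leqslant Q$. If $R<R_0$ or $|\zeta|<1$, the required count follows from \eqref{4eq: trivial}. Otherwise take $N=3R|\zeta|^2$ in Proposition \ref{prop: lower}. Since $\varphi(j)\gg|j|^{2-\eps}$, we obtain
\[
\#\big(\CO\cap\zeta\varOmega(K,P)\big)\ll\frac{B(K,P,N)N^{2\eps}}{R^2KP|\zeta|^2}\ll\Big(1+\frac{|\zeta|}{\sqrt K}+\frac{|\zeta|^2}{KP}\Big)N^{2\eps},
\]
which gives (ii).

\section{Proof of Theorem \ref{thm: moments}}

Let $\phi$ be either cuspidal, as in the theorem, or the isobaric sum of $r$ trivial characters. In the latter case $L(s,\phi\times\uppi\times\chi_\uppi)=L(s,\uppi\times\chi_\uppi)^r$. We may assume that $R$ is large, and we write $X\lle Y$ for $X\ll_{\phi,\eps}R^{O(\eps)}Y$.

We shall convert the right side of \eqref{1eq: refined} into a second moment of $\GL_r\times\GL_1$ $L$-functions, as L.~Li \cite{LLi} does over $\BQ$ for cuspidal $\phi$. In the non-cuspidal case there are also polar terms, which need a separate argument.

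\subsection{The Coefficients}

Let $\alpha_1,\dots,\alpha_r$ be the Satake parameters of $\phi$ at $\frp$, in order of decreasing modulus. Write $e_k$ and $h_k$ for their elementary and complete symmetric polynomials. By Cauchy's identity,
\[
L(s,\phi\times\uppi\times\chi_\uppi)=\sum_{(m),(n)}\frac{A(m,n)\chi_\uppi(m)^2\varLambda_\uppi(n)}{|m^2n|^{2s}} .
\]
Here $A$ is multiplicative, and $A(\frp^k,\frp^l)=h_{k+l}h_k-h_{k+l+1}h_{k-1}$ is the Schur polynomial of the partition $(k+l,k)$.

\begin{lem}\label{lem: coeff}
There is a completely multiplicative function $\beta\geqslant1$ on ideals such that $\sum_{(n)}\beta(n)^2|n|^{-2-\eps}<\infty$ and $A(m,n)\ll\beta(mn)|mn|^\eps$. For any primitive unitary Hecke character $\xi$, we have
\[
\sum_{(n)}\frac{A(m,dn)\xi(n)}{|n|^{2s}}=L(s,\phi\times\xi)E_{m,d}(s,\xi),
\]
where $E_{m,d}$ is entire and is $O(\beta(md)|md|^\eps)$ for $\Re\,s\geqslant1/2$.
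\end{lem}

\begin{proof}
Put $\beta(\frp)=|\alpha_1\alpha_2|$. This equals $1$ in the non-cuspidal case. For cuspidal $\phi$, unitarity shows that the moduli of the $\alpha_i$ are $(a,1,1/a)$ or $(a,b,1/b,1/a)$, with $a\geqslant b\geqslant1$. For $r=3$ we get $\beta(\frp)=a\leqslant|e_1|+2$. For $r=4$ we have $|e_1|\geqslant a-b-2$ and $|e_2|\geqslant ab-a/b-4$. Using the first for $b\leqslant2$ and the second for $b>2$ gives $\beta(\frp)=ab\ll1+|e_1|+|e_2|$.

By Kim \cite[Theorem A]{Kim}, the $\alpha_i\alpha_j$ ($i<j$) for $r=4$ are the Satake parameters of an isobaric sum of unitary cuspidal representations. Rankin--Selberg theory \cite{JS}, applied to $\phi$ and to these, gives $\beta(\frp)\leqslant\RN\frp^{1/2}$ and $\sum_\frp\beta(\frp)^2\RN\frp^{-1-\eps}<\infty$. This proves the convergence.

Each monomial in $A(\frp^k,\frp^l)$ has modulus at most $|\alpha_1|^{k+l}|\alpha_2|^k\leqslant\beta(\frp)^{k+l}$, and there are $(1+k+l)^{O(1)}$ monomials. This gives the bound for $A(m,n)$.

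Finally, by the recurrence for the $h_l$, the series
\[
\prod_i(1-\alpha_iX)\sum_{l\geqslant0}A(\frp^k,\frp^{\delta+l})X^l
\]
is a polynomial of degree less than $r$. It equals $1$ if $k=\delta=0$, and it is $\ll(1+k+\delta)^{O(1)}\beta(\frp)^{k+\delta}$ for $|X|\leqslant\RN\frp^{-1/2}$. The function $E_{m,d}$ is the product of these polynomials at $X=\xi(\frp)\RN\frp^{-s}$.
\end{proof}

\begin{lem}\label{lem: GL1}
For $1\leqslant Q,Z\leqslant R^{O(1)}$ we have
\[
\sum_{0<|q|\leqslant Q}\ \sumx_{\psi\,(\mathrm{mod}\,q)}\ \sum_{|k|\leqslant Z}\int_{-Z}^Z|L(1/2+it,\phi\times\psi\chi_k)|^2\nd t\lle Q^4Z^2+(QZ)^r,
\]
where $\psi\chi_k$ is required to be trivial on units.
\end{lem}

\begin{proof}
The analytic conductors are $O((QZ)^{2r})$. The approximate functional equation \cite[Theorem 5.3]{IK} thus reduces us to Dirichlet polynomials of length $|n|^2\leqslant X$, with $X\lle(QZ)^r$ and coefficients $c_{(n)}\ll|A(1,n)|/|n|$ independent of $\psi,k,t$. By Duke's large sieve \cite[Theorem 1.1]{Duke}, the corresponding mean square of $\sum c_{(n)}\psi\chi_k(n)|n|^{-2it}$ is $\lle(Q^4Z^2+X)\sum|c_{(n)}|^2$. The last sum is $\lle1$ by Lemma \ref{lem: coeff}.
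\end{proof}

\subsection{Reduction to a Linear Form}

At the infinite place, $\uppi\times\chi_\uppi$ is induced from the pair $(\chi_\uppi^2,1)$. So $L(s,\phi\times\uppi\times\chi_\uppi)$, which is entire, has analytic conductor $O(R^{2r})$. The approximate functional equation and a dyadic partition give
\begin{multline*}
|L(1/2,\phi\times\uppi\times\chi_\uppi)|\\
\lle1+\sum_{|m|^2N\leqslant R^{r/2+\eps}}\frac1{|m|^2N}\int_\BR e^{-\tau^2/2}\bigg|\sum_nA(m,n)\varLambda_\uppi(n)V_\tau\Big(\frac{|n|}N\Big)\bigg|\nd\tau .
\end{multline*}
Here $N\geqslant1$ runs over powers of $2$, and $V_\tau(x)=V_0(x)x^{-2i\tau}$ with a fixed smooth $V_0$ supported in $[1/4,1]$.

We have $1/\omega_\uppi\lle1$ by \cite{XLi}, and $\sum_{|m|\leqslant R^2}\beta(m)|m|^{-2}\lle1$ by Lemma \ref{lem: coeff}. By the triangle inequality, it therefore suffices to prove
\begin{equation}\label{9eq: goal}
\Big\|\sum_na_n\varLambda_\uppi(n)\Big\|_\Pi\lle\beta(m)N,\qquad a_n=A(m,n)V(|n|/N),
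\end{equation}
uniformly for $V$ supported in $[1/4,1]$ whose derivatives up to a large order, depending on $\eps$, are bounded by $1$.

Lemma \ref{lem: coeff} gives $\sum|a_n|^2\lle\beta(m)^2N^2$. By \eqref{8eq: short} we may thus assume $C=N/R>1$. The hypothesis of the theorem implies
\begin{equation}\label{9eq: ranges}
C\leqslant2MR^\eps\leqslant R^{1+\eps},\qquad N^{r-2}\lle M^r .
\end{equation}

\subsection{Application of Mellin Inversion}

Let $0<|q|\leqslant c_1C$ and let $\alpha$ be coprime to $q$. Put $g_\theta(z)=V(|z|/N)e[-\theta z]$ and
\[
\widetilde g_\theta(s,k)=\int g_\theta(z)|z|^{2s}\overline\chi_k(z)\frac{\nd z}{|z|^2},\qquad
D(s,k;\alpha/q)=\sum_n\frac{A(m,n)\chi_k(n)}{|n|^{2s}}e\Big[-\frac{\alpha n}q\Big].
\]
By Mellin inversion on $\BC^\times$,
\begin{equation}\label{9eq: Mellin}
\widehat a(\alpha/q+\theta)=\frac1{2\pi^2}\sum_{k\in\BZ}\int_\BR\widetilde g_\theta(2+it,k)D(2+it,k;\alpha/q)\nd t .
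\end{equation}

Let $\mathcal G(\psi,n)=\sum^\star_{b}\psi(b)e[bn/q]$ for a character $\psi$ modulo $q$. Then
\[
e[-\alpha n/q]=\frac1{\varphi(q)}\sum_{\psi\,(\mathrm{mod}\,q)}\overline\psi(-\alpha)\mathcal G(\psi,n).
\]
Suppose that $\psi$ is induced by the primitive character $\psi^*$ modulo $q^*$, and write $q=q^*\ell$. M\"obius inversion of the condition $(b,\ell)=(1)$ gives
\[
\mathcal G(\psi,n)=\mathcal G(\psi^*,1)\sum_{(d)\mid(n,\ell)}|d|^2\mu(\ell/d)\psi^*(\ell/d)\overline{\psi^*}(n/d),\qquad|\mathcal G(\psi^*,1)|=|q^*| .
\]
Hence, with $\xi=\overline{\psi^*}\chi_k$,
\begin{multline}\label{9eq: D}
D(s,k;\alpha/q)=\frac4{\varphi(q)}\sum_\psi\overline\psi(-\alpha)\mathcal G(\psi^*,1)L(s,\phi\times\xi)\\
\cdot\sum_{(d)\mid(\ell)}\mu(\ell/d)\psi^*(\ell/d)\chi_k(d)|d|^{2-2s}E_{m,d}(s,\xi),
\end{multline}
where only those $\psi$ occur for which $\xi$ is trivial on units.

Move the contour in \eqref{9eq: Mellin} to $\Re\,s=1/2$, and call the resulting expression $a^\flat(\alpha/q,\theta)$. A pole is crossed only if $\phi$ is non-cuspidal, $k=0$ and $\psi$ is principal. It lies at $s=1$ and has order at most $r$. Therefore
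\begin{equation}\label{9eq: split}
\widehat a(\alpha/q+\theta)=a^\flat(\alpha/q,\theta)+I_q(\theta),\qquad I_q(\theta)=\int g_\theta(z)\mathcal P_q\big(\log(|z|/N)\big)\nd z .
\end{equation}
Here $\mathcal P_q$ is a polynomial of degree less than $r$, which vanishes for cuspidal $\phi$. It depends on the ideal $(q)$ but not on $\alpha$. Its coefficients are $\lle|q|^{-2}$, by \eqref{9eq: D} and Cauchy's estimate on the circle $|s-1|=\eps$.

\subsection{Treating the Critical Line}\label{sec: critical}

Let $1\leqslant Q,Z\leqslant R^3$, $|q|\leqslant Q$ and $N|\theta|\leqslant Z$. Partial integration in $\widetilde g_\theta$ and the convexity bound allow us to restrict $a^\flat$ to $|t|,|k|\leqslant ZR^\eps$, with an error $O(R^{-100})$. As a function of $\theta$, the truncated expression is the Fourier transform of
\[
\frac{V(|z|/N)}{2\pi^2|z|}\sum_{|k|\leqslant ZR^\eps}\int_{|t|\leqslant ZR^\eps}D(1/2+it,k;\alpha/q)|z|^{2it}\overline\chi_k(z)\nd t .
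\]
Plancherel's theorem, first on $\BC$ and then on $\BC^\times$, gives
\[
\int_{N|\theta|\leqslant Z}|a^\flat(\alpha/q,\theta)|^2\nd\theta\ll R^{-100}+\sum_{|k|\leqslant ZR^\eps}\int_{|t|\leqslant ZR^\eps}|D(1/2+it,k;\alpha/q)|^2\nd t .
\]
For $\Re\,s=1/2$, the formula \eqref{9eq: D}, orthogonality and Lemma \ref{lem: coeff} give
\[
\sumx_{\alpha\,(\mathrm{mod}\,q)}|D(s,k;\alpha/q)|^2\lle\beta(m)^2\sum_{(q^*)(\ell)=(q)}\beta(\ell)^2\sumx_{\psi^*(\mathrm{mod}\,q^*)}|L(s,\phi\times\xi)|^2 .
\]
Apply Lemma \ref{lem: GL1} with $Q/|\ell|$ in place of $Q$, and sum over $\ell$ by Lemma \ref{lem: coeff}. We obtain
\[
\sum_{0<|q|\leqslant Q}\ \sumx_{\alpha\,(\mathrm{mod}\,q)}\int_{N|\theta|\leqslant Z}|a^\flat(\alpha/q,\theta)|^2\nd\theta\lle\beta(m)^2\big(Q^4Z^2+(QZ)^r\big).
\]

Now split the last term of \eqref{1eq: refined} into dyadic ranges $|q|\asymp Q$ and $1+N|\theta|\asymp Z$. In each range $Q\ll C$ and $QZ\ll N/M$, and the minimum is $O(N/(MQZ))$. By \eqref{9eq: ranges}, the contribution of $a^\flat$ is
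\begin{equation}\label{9eq: flat}
\lle\beta(m)^2N^2\Big(\frac{C^2}{M^2}+\frac{N^{r-2}}{M^r}\Big)\lle\beta(m)^2N^2 .
\end{equation}
This proves \eqref{9eq: goal} for cuspidal $\phi$.

\subsection{Treating the Polar Terms}

Let $\phi$ be non-cuspidal, so that $\beta=1$. We subtract from $a_n$ a sequence with the same polar terms for small moduli. Put $Q_0=CR^{-2\eps}$ and
\[
a'_n=V(|n|/N)\sum_{(q):\,|q|\leqslant Q_0}\mathcal P_q\big(\log(|n|/N)\big)\sumx_{\alpha\,(\mathrm{mod}\,q)}e[\alpha n/q].
\]
The inner sum equals $\sum_{(d)\mid(n,q)}\mu(q/d)|d|^2$. So $a_n'$ is a sum of $r$ sequences of the form
\begin{equation}\label{9eq: type I}
V_1(|n|/N)\sum_{(d)\mid(n),\ |d|\leqslant Q_0}\gamma_d,\qquad\gamma_d\lle1,
\end{equation}
where $V_1$ is $V$ times a power of the logarithm. In particular $a'_n\lle1$.

By Poisson summation, $\widehat{a'}(x)=\sum I_{q'}(x-\alpha'/q')$, the sum being over the reduced fractions $\alpha'/q'\in\BQ(i)$ with $|q'|\leqslant Q_0$. Let $x=\alpha/q+\theta$ be as in \eqref{1eq: refined}. By \eqref{9eq: ranges} we have $Q_0\leqslant2MR^{-\eps}$. For $\alpha'/q'\neq\alpha/q$ it follows that
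\[
N\Big|x-\frac{\alpha'}{q'}\Big|\geqslant\frac N{|q|}\Big(\frac1{Q_0}-\frac{c_1}M\Big)\gg\frac R{Q_0}\geqslant R^\eps .
\]
By partial integration, these fractions contribute $O(R^{-100})$ in total. In view of \eqref{9eq: split},
\[
(\widehat a-\widehat{a'})(\alpha/q+\theta)=a^\flat(\alpha/q,\theta)+\mathbf 1_{|q|>Q_0}I_q(\theta)+O(R^{-100}).
\]
For $|q|>Q_0$ the minimum in \eqref{1eq: refined} is at most $R^{2\eps}$. Also $\int|I_q(\theta)|^2\nd\theta\lle N^2|q|^{-4}$, by Plancherel. Hence Theorem \ref{thm: refined} and \eqref{9eq: flat} give \eqref{9eq: goal} for the sequence $a_n-a'_n$.

It remains to prove \eqref{9eq: goal} for the sequence \eqref{9eq: type I}. By the Hecke relations, its linear form is $4$ times
\begin{equation}\label{9eq: product}
\sum_{(l)}\mu(l)\chi_\uppi(l)^2\sum_{(d):\,|ld|\leqslant Q_0}\gamma_{ld}\varLambda_\uppi(d)\sum_{(n)}\varLambda_\uppi(n)V_1\big(|l^2dn|/N\big).
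\end{equation}
Fix $l$ and a dyadic block $X\leqslant|d|<2X$, and put $Y=R^{1+\eps}|l|^2X/N$.

The function $L(s)=L(s,\uppi\times\chi_\uppi)$ is entire and satisfies $L(s)=\gamma(s)\overline{L(1-\bar s)}$. The factor $\gamma(s)$ is holomorphic for $\Re\,s\leqslant1/2$, has modulus $1$ on the critical line, and is $\ll(R(1+|s|)^2)^{1-2\Re\,s}$ on vertical lines to its left. Write the $n$-sum as a Mellin integral of $L(s)$, move the contour far to the left, and expand $\overline{L(1-\bar s)}$. The terms with $|n|>Y$ are negligible. For the others, move the contour back to $\Re\,s=1/2$. The block is then
\[
\ll R^{-100}+\frac N{|l|^2}\int_\BR\bigg|\sum_{\substack{X\leqslant|d|<2X\\|ld|\leqslant Q_0}}\frac{\gamma_{ld}\varLambda_\uppi(d)}{|d|^{1+2it}}\cdot\sum_{|n|\leqslant Y}\frac{\varLambda_\uppi(n)}{|n|^{1+2it}}\bigg|\frac{\nd t}{1+t^2}.
\]
The product has length $2XY\leqslant2R^{\eps}Q_0^2/C\leqslant R$, and the coefficients of each factor have $\ell^2$-norm $\lle1$. Expand it by
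\[
\varLambda_\uppi(d)\varLambda_\uppi(n)=\sum_{(k)\mid(d,n)}\chi_\uppi(k)^2\varLambda_\uppi(dn/k^2).
\]
For each $k$ apply \eqref{8eq: short} and the divisor bound, and then sum over $k$ by Cauchy--Schwarz. This shows that the product has $\|\cdot\|_\Pi$-norm $\lle1$.

Consequently \eqref{9eq: product} has norm $\lle N\sum_{|l|\leqslant Q_0}|l|^{-2}\lle N$. This completes the proof of \eqref{9eq: goal}, and of Theorem \ref{thm: moments}.

\begin{thebibliography}{99}

\bibitem{BR} J. Bernstein and A. Reznikov, \emph{Sobolev norms of automorphic functionals}, Int. Math. Res. Not. (2002), no. 40, 2155--2174.

\bibitem{BS} M. Branton and P. Sargos, \emph{Points entiers au voisinage d'une courbe plane \`a tr\`es faible courbure}, Bull. Sci. Math. \textbf{118} (1994), 15--28.

\bibitem{BM} R. W. Bruggeman and Y. Motohashi, \emph{Sum formula for Kloosterman sums and fourth moment of the Dedekind zeta-function over the Gaussian number field}, Funct. Approx. Comment. Math. \textbf{31} (2003), 23--92.

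\bibitem{CL} V. Chandee and X. Li, \emph{The second moment of $GL(4)\times GL(2)$ $L$-functions at special points}, Adv. Math. \textbf{365} (2020), 107060.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{The nonvanishing of Rankin--Selberg zeta-functions at special points}, Contemp. Math. \textbf{53} (1986), 51--95.

\bibitem{Duke} W. Duke, \emph{Some problems in multidimensional analytic number theory}, Acta Arith. \textbf{52} (1989), 203--228.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Hux} M. N. Huxley, \emph{The large sieve inequality for algebraic number fields}, Mathematika \textbf{15} (1968), 178--187.

\bibitem{HS} M. N. Huxley and P. Sargos, \emph{Points entiers au voisinage d'une courbe plane de classe $C^n$}, Acta Arith. \textbf{69} (1995), 359--366.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

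\bibitem{IL} H. Iwaniec and X. Li, \emph{The orthogonality of Hecke eigenvalues}, Compos. Math. \textbf{143} (2007), 541--565.

\bibitem{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981), 499--558.

\bibitem{JN} S. Jana and P. D. Nelson, \emph{Analytic newvectors for $\GL_n(\BR)$}, arXiv:1911.01880.

\bibitem{Kim} H. H. Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{LLi} L. Li, \emph{The second moment of Rankin--Selberg $L$-functions at special points}, arXiv:2612.44767.

\bibitem{XLi} X. Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010), no. 4, 727--755.

\bibitem{Luo} W. Luo, \emph{The spectral mean value for linear forms in twisted coefficients of cusp forms}, Acta Arith. \textbf{70} (1995), 377--391.

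\bibitem{MV} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $\GL_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 171--271.

\bibitem{Qi} Z. Qi, \emph{On the twisted spectral large sieve inequality for $\PGL_2(\BZ[i])\backslash\PGL_2(\BC)$}, arXiv:2407.17711.

\bibitem{Qi-GL3} Z. Qi, \emph{The second moment of $\GL_3\times\GL_2$ $L$-functions at special points}, arXiv:2510.11191.

\bibitem{QQ} Z. Qi and R. Qiao, \emph{Luo's spectral large sieve inequality on short intervals}, arXiv:2608.29558.

\bibitem{Ven} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094.

\bibitem{Young} M. P. Young, \emph{The second moment of $GL(3)\times GL(2)$ $L$-functions at special points}, Math. Ann. \textbf{356} (2013), 1005--1028.

\end{thebibliography}

\end{document}
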